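# Phase boundary of the dissipative random quantum Ising chain at weak damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature phase boundary of the Ohmic quantum Ising chain to first order in the coupling $\alpha$ to the bath, for pure and for random exchanges. For the imaginary-time lattice action simulated by Cugliandolo, Lozano and Lozza we prove that
$$(\Delta\tau\Gamma)_c=\tfrac12\ln(1+\sqrt2)+\tfrac12A\alpha+O(\alpha^{1+\kappa}),\qquad \kappa>0,$$
where $A$ is an explicit series of Toeplitz determinants. The formula holds for the pure chain, for open clusters of at least $\alpha^{-4}$ spins, and for every distribution of exchanges with upper end point $1$. The boundary of the random chain therefore jumps at $\alpha=0$ from the McCoy–Wu point to the Onsager point. Any paramagnetic Griffiths phase is confined to a window of width $O(\alpha^{1+\kappa})$.

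KEYWORDS: Spin chain, disorder, dissipation, exact results

## 1. Introduction

Disorder and dissipation are each well understood in the simplest quantum magnets. The isolated random Ising chain has an exactly known critical point, bordered by a Griffiths phase [2]. A single spin coupled to an Ohmic bath localizes when the coupling is strong [3]. A chain coupled to such baths is not integrable, and its phase boundary has been obtained numerically: by Werner *et al.* [4] for pure exchanges, and by Cugliandolo, Lozano and Lozza [1] for random ones. The latter found two distinct lines, for $J_i=1$ and for $J_i$ uniform on $[0,1]$, which reach the Onsager and McCoy–Wu points as $\alpha\to0$.

Rare-region arguments [5] and the strong-disorder renormalization group [6], supported by later simulations [7], give a different picture. Strongly coupled regions should freeze on their own and smear the transition. These arguments are not rigorous. They also do not locate the critical line of the pure dissipative chain, at which the smeared tail should end.

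The rigorous theory of perturbed planar Ising models controls the critical point for weak interactions of finite range [8,9]. The interaction induced by an Ohmic bath is outside that theory, since it decays as a power and changes the universality class [4].

We address three questions at weak damping.

(i) Where is the phase boundary of the pure chain?

(ii) What size suffices for a finite cluster to localize near this boundary?

(iii) Where is the boundary of the random chain, and how much of the Griffiths phase remains?

Our method replaces the bath by a shift of the nearest-neighbour coupling. That a pair of spins acts at a distance as a multiple of the energy density is Kadanoff's reduction hypothesis [10]. We prove a version that is uniform in the boundary condition. We then show that the replacement remains valid somewhat beyond the length $1/\alpha$, which is far enough to identify the phase.

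Section 2 defines the model and the constant $A$. Section 3 compares the dissipative model with the solvable one. Section 4 states and proves the results, and Sect. 5 discusses their limits.

## 2. The model

After the Trotter–Suzuki mapping and the integration over the oscillators, the chain at zero temperature is described by spins $s_i^t=\pm1$ on $\mathbb Z^2$ with action
$$
\mathcal A=-\sum_{i,t}\Big(KJ_i\,s_i^ts_{i+1}^t+B\,s_i^ts_i^{t+1}+\alpha\sum_{n\ge1}W(n)\,s_i^ts_i^{t+n}\Big),\qquad e^{-2B}=\tanh(\Delta\tau\Gamma).\tag{1}
$$
The action of [1] has $W(n)=1/(2n^2)$ in the limit $N_\tau\to\infty$. The critical values quoted there for $\alpha=0$ correspond to $K=B$.

We allow any fixed kernel with $0\le W(n)\le n^{-2}$, and call it *Ohmic* if $\liminf n^2W(n)>0$. The pure chain has $J_i=1$. In the random chain the $J_i\in[0,1]$ are independent and identically distributed, and $1$ belongs to the support of their law.

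Let $m_i=\langle s_i^0\rangle$ in the plus state. By the Griffiths inequalities, $m_i$ increases with every coupling. The chain is *ordered* if the disorder average $[m_0]$ is positive. By the ergodic theorem, $[m_0]$ is almost surely the magnetization density. A finite cluster, which is a strip infinite in the time direction, is *localized* if its $m_i$ are positive.

Let $B_0=\frac12\ln(1+\sqrt2)$, and let $g_k$ be the Fourier coefficients of
$$
g(\theta)=\frac{\sqrt2\sin(\theta/2)+\mathrm i\cos(\theta/2)}{\sqrt{1+\sin^2(\theta/2)}},\qquad 0<\theta<2\pi .
$$
Define
$$
c_n=\det\big(2g_{j-k}-g_{j-k+1}-g_{j-k-1}\big)_{j,k=1}^{n-1},\qquad A=\sum_{n\ge1}W(n)\,c_n .\tag{2}
$$
For example, $c_1=1$ and $c_2=4\sqrt2/\pi$. We show below that $0\le c_n\le Cn^{3/4}$, so the series converges.

For a site $z=(i,t)$ we write $e_{z,n}=s_i^ts_i^{t+n}$ and $e'_z=s_i^ts_{i+1}^t$. A column is a set of sites with fixed $i$. Distances are taken in the maximum norm. We put $\Lambda_\rho(x)=\{y:|y-x|<\rho\}$ and $\Lambda_\rho=\Lambda_\rho(0)$, and $\partial\Lambda_\rho$ is the ring $|y|=\rho$. The positive constants $c,C$ may change from line to line.

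## 3. Comparison with the solvable model

### 3.1 Known estimates

The *reference model* is the isotropic nearest-neighbour Ising model with coupling $\beta$ close to $B_0$. Put $\xi=c_0/|\beta-B_0|$ with $c_0$ a small constant. This length is comparable to the correlation length.

We use the Fortuin–Kasteleyn (FK) representation and its standard monotonicity properties [12]. Let $\phi$ be the FK measure of the reference model in the plane. Let $m(\rho)$ be the magnetization at the centre of $\Lambda_\rho$ with plus boundary condition. It equals the wired probability that the centre is joined to $\partial\Lambda_\rho$.

The following hold for $2\rho'\le\rho\le\xi$.

**(F1)** $m(\rho)\le C\rho^{-1/8}$. Under any FK boundary condition, $\Lambda_\rho\setminus\Lambda_{\rho/2}$ contains a dual circuit around the origin with probability at least $c$.

**(F2)** If $E$ depends on the edges in $\Lambda_{\rho'}$ and $F$ on those outside $\Lambda_\rho$, then $\phi(E|F)=\phi(E)(1+O(\rho'/\rho))$. The difference of $\langle e_{0,1}\rangle$ between plus and free boundary conditions on $\Lambda_\rho$ lies between $c/\rho$ and $C/\rho$.

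**(F3)** The $\phi$-probability that two distinct clusters of the annulus $\Lambda_\rho\setminus\Lambda_{\rho'}$ cross it is at most $C(\rho'/\rho)^{1+c}$.

These combine the critical crossing and one-arm estimates of [13], the energy asymptotics of [14], and the results of [15]. From [15] we use Theorems 1.3, 1.4 and 1.6, with the accompanying near-critical crossing estimates and the stability and quasi-multiplicativity of arm probabilities.

At larger distances, the exact solution [16], the Simon–Lieb inequality [17] and duality give:

**(F4)** If $\beta<B_0$, then $m(\rho)\le C\rho e^{-c\rho/\xi}$ for all $\rho$. If $\beta>B_0$, the same bound holds for a dual connection from the centre to $\partial\Lambda_\rho$, under any FK boundary condition. In that case the spontaneous magnetization satisfies $m_*\asymp\xi^{-1/8}$.

For a finite set $U$, let $P_Uf$ be the expectation of $f$ in the reference model given the spins outside $U$. Write $\operatorname{osc}f=\max f-\min f$. Enlarging $U$ does not increase $\operatorname{osc}P_Uf$.

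Ding, Song and Sun [18] proved that, in a ferromagnet, the difference of a spin expectation between plus and minus conditions on a given set is largest when all other external fields vanish. Monotone coupling and the Griffiths inequalities then give:

**(F5)** Fix the spins outside a finite set $D$ to values in $\{-1,0,1\}$. Let $|f|\le1$ depend on at most $k$ spins of $D$. Suppose that $U\subset D$ contains $D\cap\Lambda_\rho(x)$ for each of their sites $x$. Then $\operatorname{osc}P_Uf\le Ck\,m(\rho)$.

### 3.2 Reduction of a pair of spins to the energy

For a pair $s_xs_y$ put $U_\rho=\Lambda_\rho(x)\cup\Lambda_\rho(y)$.

**Lemma 1.** *If $|x-y|=n\ge1$ and $1\le\rho\le\xi$, then $\operatorname{osc}P_{U_\rho}(s_xs_y)\le Cn^{3/4}/\rho$.*

*Proof.* Suppose first that $\rho\le200n$. The case $n=1$ is trivial. Otherwise, condition outside the two boxes of radius $\min(\rho,\lfloor n/2\rfloor)$. The expectation factorizes, and (F1) bounds it by $C\rho^{-1/4}\le Cn^{3/4}/\rho$.

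For $\rho>200n$, take $x=0$ and $2^q\le\rho<2^{q+1}$. It suffices to consider $\Lambda_{2^q}$ with an arbitrary spin boundary condition $\tau$. The FK bonds then have law $\phi^1(\cdot\,|\mathcal N)$. Here $\phi^1$ is the wired measure, and $\mathcal N$ is the event that no open path joins a plus boundary site to a minus one. We first show that this conditioning has little effect near the origin.

For $j\le q-1$, let $\mathcal N_j$ be the event that there is no such path avoiding $\Lambda_{2^j}$. Then $\mathcal N\subset\mathcal N_j\subset\mathcal N_{j+1}$. The event $\mathcal N_{q-1}$ together with a dual circuit in the outermost annulus implies $\mathcal N$. Both events are decreasing, so the FKG inequality and (F1) give
$$
\phi^1(\mathcal N_{q-1})\le C\phi^1(\mathcal N).\tag{3}
$$

On $\mathcal N_j\setminus\mathcal N$, a plus cluster and a minus cluster both reach $\partial\Lambda_{2^j}$, and they are distinct outside $\Lambda_{2^j}$. Thus $\mathcal N_j\setminus\mathcal N\subset\mathcal N_{q-1}\cap F_j$, where $F_j$ is the event of (F3) between the radii $2^j$ and $2^{q-2}$. For $j\ge q-2$ we let $F_j$ be the sure event. By (F2), (F3) and (3),
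$$
\phi^1(\mathcal N_{q-1}\cap F_j)\le C(2^j/\rho)^{1+c}\,\phi^1(\mathcal N).
$$

Let $E$ depend on the edges in $\Lambda_{2^k}$, with $k\le q-3$, and write
$$
1_{\mathcal N}=1_{\mathcal N_{q-1}}-\sum_{j=k+1}^{q-2}1_{\mathcal N_{j+1}\setminus\mathcal N_j}-1_{\mathcal N_{k+1}\setminus\mathcal N}.
$$
Integrate this against $1_E-\phi(E)$. The event $\mathcal N_{j+1}\setminus\mathcal N_j$ depends only on edges outside $\Lambda_{2^j}$, so (F2) applies to it. Bound the last indicator by that of $\mathcal N_{q-1}\cap F_{k+1}$, to which (F2) also applies. We obtain
$$
|\phi^1(E|\mathcal N)-\phi(E)|\le C\phi(E)\sum_{j=k+1}^{q-1}2^{k-j}(2^j/\rho)^{1+c}\le C\phi(E)\,2^k/\rho .\tag{4}
$$

Choose $k_0$ with $4n\le2^{k_0}<8n$. For $k\ge k_0$, let $E_k$ be the event that $k$ is the least index, at least $k_0$, for which $x$ and $y$ are joined inside $\Lambda_{2^k}$. Let $E'$ be the event that $x$ and $y$ both reach the edge of $\Lambda_{2^{q-3}}$ without being joined inside it. Then
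$$
\Big|\langle s_xs_y\rangle^\tau-\sum_{k=k_0}^{q-3}\phi^1(E_k|\mathcal N)\Big|\le\phi^1(E'|\mathcal N).
$$
Each of these events requires an arm of length $n/3$ from both $x$ and $y$. Apart from $E_{k_0}$, each also requires two distinct crossings from radius $2n$ to the relevant outer scale. Hence (F1)–(F3) give
$$
\phi(E_k)\le Cn^{-1/4}(n/2^k)^{1+c},\qquad \phi(E')\le Cn^{3/4}/\rho .
$$
By (4), $\langle s_xs_y\rangle^\tau$ is within $Cn^{3/4}/\rho$ of $\sum_k\phi(E_k)$, which does not depend on $\tau$. ∎

The next lemma shows that the whole term of order $1/\rho$ is a multiple of the energy.

**Lemma 2.** *For $\max(n^8,C)\le\rho\le\xi$,*
$$
\operatorname{osc}P_{\Lambda_\rho(z)}(e_{z,n}-c_ne_{z,1})\le Cn^3\rho^{-9/8},\qquad
\operatorname{osc}P_{\Lambda_\rho(z)}(e'_z-e_{z,1})\le C\rho^{-9/8}.
$$
*Moreover, $0\le c_n\le Cn^{3/4}$ for every $n$.*

*Proof.* Take $z=0$. For even observables, a boundary condition $\tau$ can be imposed by giving each edge $xy$ of the ring $\partial\Lambda_\rho$ the coupling $\lambda\tau_x\tau_y$ and letting $\lambda\to\infty$.

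*Fermions.* Use the transfer matrix from one column to the next, and set
$$
a_t=\sigma^z_t\prod_{j<t}\sigma_j^x,\qquad b_t=\sigma^y_t\prod_{j<t}\sigma_j^x .
$$
Then $\sigma_t^z\sigma_{t+1}^z=\mathrm ib_ta_{t+1}$ and $\sigma_t^x=-\mathrm ib_ta_t$. Let $V_2$ be the factor for the couplings within a column and $V_1$ the factor between columns. Up to scalars, both are exponentials of quadratic forms in these fermions, whatever the signs of the couplings. The two end states are the Fock vacuum. Wick's theorem therefore holds for every $\tau$.

Let the label $p$ specify a site and a type, $a$ or $b$. Insert the corresponding fermion between the two factors $V_2^{1/2}$ of its column. Let $G^\tau(p,p')$ be the two-point function, ordered by column with the usual fermionic sign. For two boundary conditions put $h=G^\tau-G^{\tau'}$.

Away from the ring, $T=V_2^{1/2}V_1V_2^{1/2}$ acts on either type of fermion $\psi$ according to Onsager's dispersion relation [16]:
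$$
T\psi_tT^{-1}+T^{-1}\psi_tT+\psi_{t+1}+\psi_{t-1}=2\cosh2\beta\,\coth2\beta\;\psi_t .
$$
The contact terms in the resulting equation for $G^\tau$ are anticommutators, which do not depend on $\tau$. Consequently $h$ is antisymmetric, and in each variable it satisfies
$$
\nabla^2h=\vartheta h,\qquad 0\le\vartheta=2\cosh2\beta\,\coth2\beta-4\le C\rho^{-2},\tag{5}
$$
throughout $\Lambda_{\rho/2}$, including at coinciding points.

*A bound on $h$.* Take $p$ on $\partial\Lambda_{\rho/4}$ and $p'$ in $\Lambda_{\rho/8}$. Moving a fermion through $V_2^{1/2}$ turns it into a bounded combination of two nearby fermions. A fermion next to $V_1$ inserts a spin and reverses the couplings along a line running to the bottom of the box. The two lines change the frustration of only two plaquettes, both inside $\Lambda_{\rho/2}$.

With signed couplings, the FK expansion retains only the configurations that have no frustrated open cycle. A cycle outside $\Lambda_{\rho/2}$ surrounds both plaquettes or neither. Every contributing configuration therefore has no plus–minus path outside $\Lambda_{\rho/2}$, which is a decreasing event. It must also join the two inserted spins, which requires an open arm of length $\rho/16$. The FKG inequality, (F1) and the argument for (3) give $|G^\tau(p,p')|\le C\rho^{-1/8}$.

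By the maximum principle for (5), $|h|\le C\rho^{-1/8}$ when both points lie in $\Lambda_{\rho/8}$. The interior gradient estimate then gives
$$
|\nabla h|\le C\rho^{-9/8}\quad\text{on }\Lambda_{\rho/16}\times\Lambda_{\rho/16}.
$$
Put $h_0=\langle e_{0,1}\rangle^\tau-\langle e_{0,1}\rangle^{\tau'}$. Lemma 1 gives $h_0=O(1/\rho)$. By the gradient bound and antisymmetry, at sites within distance $Cn$ of the origin,
$$
\mathrm ih(b,a)=h_0+O(n\rho^{-9/8}),\qquad h(a,a),\ h(b,b)=O(n\rho^{-9/8}).\tag{6}
$$

*Expansion of the Pfaffian.* In the plane, the correlations within one column are known [16]. One has $\langle a_ja_k\rangle=\langle b_jb_k\rangle=\delta_{jk}$. Up to transposition, $\mathrm i\langle b_ja_{k+1}\rangle$ is the Toeplitz matrix whose symbol is the phase factor of
$$
\cosh2\beta\,(\sinh2\beta-\cos\theta)+\mathrm i\sin\theta .
$$
At $\beta=B_0$ this symbol is $g$. In general it differs from $g$ by at most $C\min(1,|\beta-B_0|/|\theta|)$ for $|\theta|\le\pi$, and hence by $O(\rho^{-1}\ln\rho)$ in $L^1$.

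These correlations are expectations of local even functions of the spins, so their values in the plane are averages of $G^{\tau'}$. By (6), the relevant entries of $G^\tau$ therefore differ from their critical values in the plane by $O(\rho^{-1}\ln\rho)$.

Since $e_{0,n}$ is represented by $\prod_{j=0}^{n-1}\mathrm ib_ja_{j+1}$, its expectation is a Pfaffian of size $2n$. Expand it about the critical values. Every critical sub-Pfaffian is the expectation of a unitary operator and has modulus at most $1$. The terms of order two and higher thus sum to $O(n^4\rho^{-2}\ln^2\rho)=O(\rho^{-9/8})$.

Only the $b$–$a$ entries occur in the linear term. Their coefficients are the cofactors of the $n\times n$ matrix $(g_{j-k})$. By (6),
$$
\langle e_{0,n}\rangle^\tau-\langle e_{0,n}\rangle^{\tau'}=(\text{sum of the cofactors})\,h_0+O(n^3\rho^{-9/8}).
$$
The sum of the cofactors is the coefficient of $\lambda$ in $\det(g_{j-k}+\lambda)$. Taking differences of consecutive rows and then of consecutive columns leaves $\lambda$ in one corner only. Its coefficient is the determinant $c_n$ of (2). This proves the first estimate.

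*The spatial bond.* Inserting $e'_0$ multiplies $V_1$ by $\coth2\beta+\mathrm ib_0a_0/\sinh2\beta$. Conjugation by $V_2^{1/2}$ acts on every pair $(b_j,a_{j+1})$ by the same matrix of determinant one. It therefore preserves the constant antisymmetric form in (6). The difference of $\langle e'_0\rangle$ between $\tau$ and $\tau'$ is then $h_0/\sinh2\beta+O(\rho^{-9/8})$. Since $\sinh2\beta=1+O(1/\rho)$, the second estimate follows.

*The size of $c_n$.* Take $\beta=B_0$. By the first estimate and (F2),
$$
c_n=\lim_{\rho\to\infty}\frac{\langle e_{0,n}\rangle^+-\langle e_{0,n}\rangle^{\rm free}}{\langle e_{0,1}\rangle^+-\langle e_{0,1}\rangle^{\rm free}} .
$$
The ratio is nonnegative by the Griffiths inequalities. It is at most $Cn^{3/4}$ by Lemma 1 and (F2). ∎

### 3.3 Removal of the bath

Fix a small $\kappa>0$. We write $f\lesssim g$ if $f\le C\alpha^{-C'\kappa}g$, where $C'$ is an absolute constant. We use the following scales, rounded to integers:
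$$
n_0=\alpha^{-1/3600},\quad r=\alpha^{-1/200},\quad R=\alpha^{-1/5},\quad \ell=\alpha^{-24/25},\quad L=\alpha^{-1-2\kappa}.
$$
We take $L$ to be a multiple of $R$, and put $\eta=n_0^{-1/4}$. For $\kappa$ small enough, each quantity shown below to be $\lesssim\eta$ tends to zero with $\alpha$.

Consider the pure chain with $K,B=B_0+O(\alpha)$ and
$$
u:=K+B-2B_0+A\alpha=\pm\alpha^{1+\kappa}.
$$
Choose the reference coupling by
$$
2\beta=K+B+\alpha\sum_{n\le n_0}W(n)c_n .
$$
Then $\beta-B_0=u/2+O(\alpha\eta)$. Thus $\beta-B_0$ has the sign of $u$, and $\xi\asymp\alpha^{-1-\kappa}\ll L$.

The *truncated model* is (1) with the couplings of length $n>\ell$ deleted. Let $D$ be a square of side at most $10L$, with boundary condition $\tau\in\{-1,0,1\}^{D^c}$. The choice $\tau=0$ is the free boundary condition. Let $\nu$ and $\mu$ be the measures of the truncated and reference models in $D$.

Let $\mathcal G$ be the grid of sites that have a coordinate divisible by $R$. We may add to $\mathcal G$ one frame $\Lambda_{a+\ell}\setminus\Lambda_a$ contained in $D$.

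**Proposition 3.** *The total variation distance between the laws of the spins on $\mathcal G\cap D$ under $\nu$ and under $\mu$ tends to zero as $\alpha\to0$. The convergence is uniform in $D$, $\tau$ and the frame.*

*Proof.* By the choice of $\beta$, we have $\nu\propto e^S\mu$ with
$$
S=\sum_zY_z+\alpha\sum_z\sum_{n_0<n\le\ell}W(n)e_{z,n},
$$
$$
Y_z=(K-\beta)(e'_z-e_{z,1})+\alpha\sum_{n\le n_0}W(n)(e_{z,n}-c_ne_{z,1}).
$$
Only terms that involve a spin of $D$ are retained. We call the terms with $n>n_0$ *long pairs*. Lemma 2 and $r\asymp n_0^{18}$ give
$$
|Y_z|\le C\alpha,\qquad \operatorname{osc}P_{\Lambda_\rho(z)}Y_z\le C\alpha n_0^2\rho^{-9/8}\le C\alpha\eta/\rho\quad(r\le\rho\le\xi).\tag{7}
$$

*Step 1: a bound on sums of increments.* Let $\|F\|_*$ be the least $s$ such that $\mu(e^{\lambda F})\le e^{\lambda^2s^2/2}$ for all real $\lambda$. By Hölder's inequality it obeys the triangle inequality.

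Consider at most $N$ increments $f_j-P_{U_j}f_j$ with $U_j\subset D$. Suppose that the spins of $D$ on which $f_j$ depends lie in $U_j$ or next to it, and that $\operatorname{osc}f_j\le\omega$. Suppose also that each $U_j$ meets or is adjacent to at most $\Delta$ of the sets, itself included. Then
$$
\Big\|\sum_j(f_j-P_{U_j}f_j)\Big\|_*\le\omega\sqrt{N\Delta}.\tag{8}
$$
To see this, colour the sets with $\Delta$ colours so that sets of the same colour are separated. Given the spins outside the sets of one colour, the increments of that colour are independent and centred. Hoeffding's lemma bounds the norm of their sum by $\omega$ times the square root of their number. Summing over the colours gives (8).

We apply (8) to telescoping sums
$$
f=(f-P_{U^{(0)}}f)+(P_{U^{(0)}}f-P_{U^{(1)}}f)+\dots+P_{U^{(k)}}f,
$$
in which the radius of the set doubles at each step. We call the last term the remainder.

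*Step 2: terms near the boundary.* Assign the width $b=r$ to $Y_z$, and $b=n$ to a long pair. Let $d_z$ be the distance from $z$ to $D^c$. Here we treat the terms with $d_z\le2b$, after splitting each such $Y_z$ into its pairs.

Fix one kind of pair, with coefficient $w$. It has at most $CLb$ such translates. Telescope them along the sets $U_\rho\cap D$, from $\rho=1$ to $\rho\asymp\xi$. At scale $\rho$ we have $\Delta\le Cb\rho$, and (F5) gives $\omega\le C|w|\rho^{-1/8}$.

The increments at that scale have norm at most $C|w|bL^{1/2}\rho^{3/8}$. The remainders have total oscillation at most $C|w|bL\xi^{-1/8}$. Both quantities are $\lesssim|w|b\,\alpha^{-7/8}$. Summing over the kinds of pair gives $\sum|w|b\lesssim\alpha r$. The total in each case is $\lesssim r\alpha^{1/8}\lesssim\eta$.

*Step 3: large scales in the bulk.* Now let $d_z>2b$. Telescope a long pair along $U_\rho$, starting from $\rho=1$. Telescope $Y_z$ along $\Lambda_\rho(z)$, starting from $\rho=r$, and set aside its first increment
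$$
Z_z=Y_z-P_{\Lambda_r(z)}Y_z .
$$
In both cases stop at the last radius that does not exceed $\min(d_z/2,\xi)$.

By Lemma 1 and (7), the oscillation at scale $\rho$ is at most $C\omega_0/\rho$. Here $\omega_0=\alpha W(n)n^{3/4}$ for a long pair, and $\omega_0=\alpha\eta$ for $Y_z$. These values of $\omega_0$ sum to $O(\alpha\eta)$.

With $N\le CL^2$ and $\Delta\le C\rho^2$, (8) bounds the total norm at each scale by $C\alpha\eta L\lesssim\eta$. There are $O(\ln L)$ scales. The remainders have total oscillation at most
$$
C\alpha\eta\sum_{z\in D}\frac1{\min(d_z,\xi)}\le C\alpha\eta\,(L\ln L+L^2/\xi)\lesssim\eta .
$$

At most $C(L^2r/R+L\ell)$ of the $Z_z$ have $z$ within distance $r$ of $\mathcal G$. By (8), their sum has norm $\lesssim r(r/R+\ell/L)^{1/2}\lesssim\eta$.

Let $S_1$ be the sum of the other $Z_z$. We have shown that
$$
S=\text{const}+S_1+S_2+o(1),\qquad\|S_2\|_*\lesssim\eta,\tag{9}
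$$
where the $o(1)$ is uniform in the spins.

*Step 4: $S_1$ has almost no effect on the grid.* Split each $Y_z$ occurring in $S_1$ into pairs. Telescope these along $U_\rho$ for $\rho\le r/2$, with a last step to $\Lambda_r(z)$. Lemma 1 and (8) give
$$
\|S_1\|_*\le C\alpha L\ln r\lesssim1 .
$$
In particular, $v=\operatorname{Var}_\mu S_1\lesssim1$.

Condition on the spins of $\mathcal G$. The contributions to $S_1$ from different squares of the grid are then independent and centred. Each is bounded by $C\alpha R^2$, and there are at most $CL^2/R^2$ of them. A Taylor expansion in each square gives, for $|\lambda|\le2$,
$$
\ln\mu(e^{\lambda S_1}|\mathcal G)=\tfrac12\lambda^2\sum_{z,z'}\mu(Z_zZ_{z'}|\mathcal G)+O(\alpha^3R^4L^2).
$$
The error is $\lesssim\alpha^{1/5}$.

Only pairs with $|z-z'|\le2r$ contribute to the sum. By (F5), each of these terms has oscillation at most $C\alpha^2r^2\operatorname{dist}(z,\mathcal G)^{-1/8}$. When the distance is below $6r$, this bound is trivial. The whole sum therefore has oscillation at most
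$$
C\alpha^2r^4L^2R^{-1/8}\lesssim\alpha^{1/200},
$$
and its mean is $v$. Hence, uniformly in the spins on $\mathcal G$,
$$
\ln\mu(e^{\lambda S_1}|\mathcal G)=\tfrac12\lambda^2v+o(1),\qquad|\lambda|\le2.\tag{10}
$$
Let $\nu_1\propto e^{S_1}\mu$. By (10), its marginal on $\mathcal G$ has density $1+o(1)$ with respect to that of $\mu$.

*Step 5: $S_2$ is negligible under $\nu_1$.* Apply Hölder's inequality with exponents $1+\eta$ and $1+1/\eta$. By (9) and (10),
$$
\ln\nu_1(e^{\pm S_2})\le\tfrac12\eta v+\tfrac12(1+1/\eta)\|S_2\|_*^2+o(1)=o(1).
$$
Thus $\nu_1(\cosh S_2-1)\to0$, which implies $\nu_1(|e^{S_2}-1|)\to0$. By (9), the total variation distance between $\nu$ and $\nu_1$ tends to zero. ∎

## 4. Results

### 4.1 Phase diagram

**Theorem.** *There is $\kappa>0$ with the following property. Fix $C_0$ and a kernel $0\le W(n)\le n^{-2}$, and let $\alpha>0$ be small enough. Suppose that $|K-B_0|\le C_0\alpha$ and $|B-B_0|\le C_0\alpha$, and put*
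$$u=K+B-2B_0+A\alpha .$$

*(a) If $u\le-\alpha^{1+\kappa}$, then for every choice of $J_i\in[0,1]$ all the $m_i$ vanish, and $\sum_y\langle s_xs_y\rangle\le\alpha^{-2}$ for every site $x$.*

*(b) If $u>\alpha^{1+\kappa}$, the pure chain is ordered.*

*(c) If $u>\alpha^{1+\kappa}$ and $W$ is Ohmic, every pure open cluster of at least $\alpha^{-4}$ spins is localized, and the random chain is ordered.*

Take $K=B$ and an Ohmic kernel. The map $B\mapsto\Delta\tau\Gamma$ fixes $B_0$ and has slope $-1$ there. By monotonicity in $B$, the pure chain, the clusters in (c) and the random chain all satisfy
$$
\boxed{\,B_c=B_0-\tfrac12A\alpha+O(\alpha^{1+\kappa}),\qquad(\Delta\tau\Gamma)_c=B_0+\tfrac12A\alpha+O(\alpha^{1+\kappa}).\,}\tag{11}
$$
For the kernel of [1],
$$
A=\frac12\sum_{n\ge1}\frac{c_n}{n^2}=\frac12+\frac{\sqrt2}{2\pi}+\cdots,
$$
and every term is nonnegative.

### 4.2 The paramagnetic side

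We prove (a). By the Griffiths inequalities it suffices to take $J_i=1$ and $u=-\alpha^{1+\kappa}$. Then $\beta<B_0$.

*Decay in the truncated model.* Put $k=\lceil\ln^2\alpha\rceil$ and $L'=\lfloor L/k\rfloor$. Then $L'\gg\ell$ and $L'/\xi\ge\alpha^{-\kappa/2}$. For $1\le j\le k$, let $f_j$ be the expectation of $s_0$ in the truncated model given the spins outside $\Lambda_{jL'}$. It depends only on the frame $X_j=\Lambda_{jL'+\ell}\setminus\Lambda_{jL'}$.

Take any two boundary conditions on $D=\Lambda_{(j+1)L'}$. By (F4) and (F5), the reference laws on $X_j$ differ by $o(1)$ in total variation. By Proposition 3, so do the laws in the truncated model. Therefore $\operatorname{osc}f_{j+1}\le\frac12\operatorname{osc}f_j$.

It follows that the magnetization at the centre of $\Lambda_L$ with plus boundary condition is at most $C2^{-k}$. This is smaller than every power of $\alpha$. The same bound holds for $\langle s_xs_y\rangle$ whenever $|x-y|\ge L$.

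*The susceptibility.* Work in any finite volume with free boundary condition. Let $\chi_\ell=\max_x\sum_y\langle s_xs_y\rangle$ in the truncated model. Simon's inequality [17] states that
$$
\langle s_xs_y\rangle\le\sum_{w\in X}\langle s_xs_w\rangle\langle s_ws_y\rangle
$$
whenever $X$ separates $x$ from $y$. Take for $X$ the frame of width $\ell$ around $\Lambda_L(x)$. Then $\sum_{w\in X}\langle s_xs_w\rangle\le\frac12$, and so
$$
\chi_\ell\le2\max_x\sum_{|y-x|\le2L}\langle s_xs_y\rangle .
$$

In a box of radius $\rho=\alpha^{-2/5}$, the truncated and reference actions differ by $O(\alpha\rho^2)$. Hence $\langle s_xs_y\rangle\le m(\rho)+C\alpha^{1/5}\le C\alpha^{1/20}$ for $|x-y|\ge\rho$. This gives $\chi_\ell\lesssim\alpha^{-39/20}$.

*Restoring the tail.* Multiply the couplings of length greater than $\ell$ by $\lambda\in[0,1]$, and let $\chi(\lambda)$ be the corresponding susceptibility. These couplings sum to at most $2\alpha/\ell$ at each site. The Lebowitz inequality gives $d\chi/d\lambda\le(2\alpha/\ell)\chi^2$. Since $\alpha\chi_\ell/\ell\lesssim\alpha^{1/100}$, we obtain $\chi(1)\le2\chi_\ell\le\alpha^{-2}$, uniformly in the volume.

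By the GHS inequality, the magnetization in a field $h>0$ is at most $\alpha^{-2}h$. The spontaneous magnetization therefore vanishes. ∎

### 4.3 The ordered side

For the pure systems it suffices to take $u=\alpha^{1+\kappa}$. Then $\beta>B_0$.

*(i) The pure chain*

We use a block construction of the kind introduced by Pisztora [11]. Tile the plane by blocks of side $L$. For a block $Q$, let $Q^j$ be the concentric square of $(2j+1)^2$ blocks. Call the sites of $R\mathbb Z^2$ *nodes*, and let $M_Q$ be the average spin over the nodes of $Q$.

We claim that the following hold in probability as $\alpha\to0$.

- With plus boundary condition on $Q^1$, $M_Q/m_*\to1$.
- With free boundary condition on $Q^3$, the 25 ratios $M_{Q'}/m_*$, $Q'\subset Q^2$, are within $o(1)$ of a common value $\pm1$.

Since the nodes lie on $\mathcal G$, Proposition 3 reduces these claims for the truncated model to the same claims for the reference model.

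Put $\lambda=\xi\ln^2\alpha$, so that $\lambda=o(L)$. By (F4), with $\phi$-probability $1-O(\alpha^{10})$ the box $\Lambda_\lambda$ contains an open circuit that surrounds the origin and is joined to infinity. Conditioning on the outermost open circuit gives $m(\lambda)\le m_*+O(\alpha^{10})$.

Consider any domain with plus boundary condition that contains the $\lambda$-neighbourhood of $Q$. For distinct nodes $x,y$ of $Q$, the Griffiths inequalities give
$$
m_*\le\langle s_x\rangle\le m(\lambda),\qquad\langle s_xs_y\rangle\le m\big(\min(\lambda,\lfloor|x-y|/2\rfloor)\big)^2 .
$$
Together with (F1), these yield
$$
\operatorname{Var}M_Q\le C\big(\alpha^{10}+(R/L)^2+(\lambda/L)^2\xi^{-1/4}\big)=o(m_*^2).
$$
This proves the first claim.

With free boundary condition on $Q^3$, (F4) provides an open circuit around the $L/2$-neighbourhood of $Q^2$ with probability $1-o(1)$. Inside the outermost such circuit, the spins have plus boundary condition up to a global sign. The same estimates then prove the second claim.

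We now pass to the FK representation of the truncated model. Call $Q$ *good* if both of the following hold.

1. The open edges inside $Q^3$ form a cluster $\mathcal C_Q$ that contains at least a fraction $0.9m_*$ of the nodes of each block of $Q^2$.
2. At most a fraction $1.1m_*$ of the nodes of $Q$ are joined to the complement of $Q^1$.

Under the wired measure on $Q^1$, $M_Q$ is the fraction in condition 2 plus a conditionally symmetric variable. Condition 2 therefore fails with probability at most $2\Pr(M_Q>1.1m_*)=o(1)$.

For condition 1, use the free measure on $Q^3$ and fix a small $\varepsilon>0$. Given the bonds, the vector of the 25 ratios is $\sum_{\mathcal C}\pm x_{\mathcal C}$ with independent signs. Here $x_{\mathcal C}$ lists the node fractions of the cluster $\mathcal C$, divided by $m_*$. Except on a set of bond configurations of probability $o(1)$, this vector is within $\varepsilon$ of $\pm(1,\dots,1)$ with conditional probability at least $0.99$.

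Flipping one sign then shows that every $x_{\mathcal C}$ is within $\varepsilon$ of either $0$ or $(1,\dots,1)$. Suppose that all of them are within $\varepsilon$ of $0$, and consider one coordinate of the sum. If its variance is at most $1/4$, Chebyshev's inequality contradicts the probability $0.99$. If its variance is larger, the Berry–Esseen theorem bounds that probability by $C\varepsilon$, again a contradiction. Thus condition 1 holds with probability $1-o(1)$.

Condition 1 is increasing and condition 2 is decreasing. By comparison of boundary conditions, $Q$ is therefore good with probability $1-o(1)$ given any state of the edges outside $Q^3$. Whether $Q$ is good depends only on the edges inside $Q^3$. By the domination theorem of Liggett, Schonmann and Stacey [19], the good blocks dominate independent site percolation of density $0.99$. In any region, this holds for the blocks whose $Q^3$ lies in that region.

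Let $Q$ and $Q'$ be adjacent good blocks. Both $\mathcal C_Q$ and $\mathcal C_{Q'}$ leave $Q^1$, and each contains a fraction $0.9m_*$ of the nodes of $Q$. By condition 2 they share a node. An infinite path of good blocks thus produces an infinite FK cluster. Restoring the long couplings only increases the magnetization, so (b) follows.

*(ii) Finite clusters*

Take a strip of width $N+6$ blocks, and divide its central $N$ block columns into *cells* of $N\times N$ blocks. In the independent site percolation just constructed, call a cell *usable* if:

- it has at least $cN$ disjoint crossings in the spatial direction, and
- its union with the next cell is crossed in the time direction.

For a fixed small $c$, standard estimates for supercritical percolation [12] show that a cell is usable with probability tending to one as $N\to\infty$. These events are 1-dependent. By [19], the usable cells dominate an independent sequence whose density tends to one.

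The crossings of a usable cell all give the same FK cluster, and consecutive usable cells share that cluster. Spatial edges have length one, so $\mathcal C_Q$ visits every lattice column of $Q$, at a site of $Q^3$. Each such site can arise from at most seven blocks of one block column. For large $N$, the cluster of a usable cell therefore has at least $c'N$ sites inside the cell in each of its $NL$ lattice columns.

Now restore the edges of length $n>\ell$. Given all other edges, such an edge is open with probability at least $\tanh(\alpha W(n))$. By Holley's criterion, the full FK measure dominates the truncated one with these edges added independently at those probabilities.

Between the clusters of two usable cells at distance $k\ge2$ there are at least $NL(c'N)^2$ such edges. Their lengths lie between $NL$ and $(k+1)NL$. Since $W$ is Ohmic, at least one is open with probability at least
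$$
1-\exp\Big(-\frac{c\,\alpha N}{Lk^2}\Big).
$$
Given the short edges, these events are independent for different pairs of cells. Choose $N=\lceil CL/\alpha\rceil$ with $C$ large, so that the probability is at least $p_k=1-e^{-2/k^2}$.

Newman and Schulman [20] proved that independent site–bond percolation on $\mathbb Z$, with fixed bond probabilities $p_k$ for $k\ge2$ and $\lim k^2p_k>1$, percolates when $p_1$ and the site density are close enough to one. Their theorem applies to the usable cells, so the strip has an infinite FK cluster.

The width of the strip is $(N+6)L\lesssim\alpha^{-3}$, which is less than $\alpha^{-4}$. By the Griffiths inequalities, every pure open cluster of at least $\alpha^{-4}$ spins is localized.

*(iii) The random chain*

Let $u>\alpha^{1+\kappa}$, and choose $K'<K$ at which $u$ equals $\alpha^{1+\kappa}$. Since $1$ lies in the support of $J_i$, there is a positive probability that $KJ_i\ge K'$ on the $\lceil\alpha^{-4}\rceil$ bonds to the right of the origin. On this event, the Griffiths inequalities and part (ii) give $m_0>0$. Hence $[m_0]>0$, which completes the proof of (c). ∎

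### 4.4 The Griffiths phase

Take $K=B$. Without the bath, the random chain is critical when $2B+[\ln\tanh(BJ_i)]=0$ [2]. For the uniform distribution this gives $(\Delta\tau\Gamma)_c\simeq0.25$ [1]. The paramagnetic Griffiths region extends from there to the Onsager value $B_0\simeq0.44$.

By (11), this entire region is ordered for every small $\alpha>0$. By monotonicity it is ordered for every $\alpha>0$. In particular,
$$
\lim_{\alpha\downarrow0}(\Delta\tau\Gamma)_c=B_0\;>\;(\Delta\tau\Gamma)_c\big|_{\alpha=0}.
$$
The line found in [1] for random rings of at most 32 spins is therefore not the thermodynamic boundary at small $\alpha$.

On the other side of (11), part (a) bounds every local susceptibility $\chi_i=\sum_t\langle s_i^0s_i^t\rangle$ by $\alpha^{-2}$, in every sample. Their distribution has bounded support and no power-law tail. A paramagnetic phase with unbounded local susceptibilities can exist only within the window $|u|\le\alpha^{1+\kappa}$.

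## 5. Conclusions

We have obtained the initial slope of the phase boundary of the dissipative Ising chain exactly, with a power-law error bound. For an Ohmic bath, both the starting point and the slope are independent of the distribution of exchanges once its upper end point is fixed. This proves, at weak damping, the freezing of rare regions predicted in [5,6], and it locates the end of the resulting ordered phase to within $O(\alpha^{1+\kappa})$.

The theorem concerns the lattice action (1) near its isotropic point. We have not taken the continuous-time limit, and we have not determined the critical behaviour inside the window $|u|\le\alpha^{1+\kappa}$.

The exponent $\kappa$ produced by the proof is very small. Heuristic power counting gives the Ohmic term the scaling eigenvalue $3/4$ at the Onsager point, which suggests that the next term in (11) has order $\alpha^{4/3}$. It also suggests that, for kernels decaying as $n^{-1-s}$, the linear law survives down to $s=3/4$, where the series (2) should diverge. We leave both statements as conjectures.
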